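\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\subjclass[2020]{43A35, 42A82, 47A57, 14P99.}
\keywords{Positive definite function, extension problem, trigonometric moment problem, sums of squares.}
\title[The extension problem on finite subsets of $\bZ^d$]{The extension problem for positive definite functions \\ on finite subsets of $\bZ^d$}
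\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $d$, the finite symmetric subsets of $\bZ^d$ from which every scalar positive definite function extends to the whole group. They are the direct sums of arithmetic progressions, planar strips from four families, and two exceptional sets: the $\ell^1$-ball of radius two in $\bZ^2$, and $\pm\{0,1\}^3$. Dually, this gives the complete list of spectra for which the Fej\'er-Riesz theorem holds with sums of squares.
\end{abstract}
\maketitle

\section{Introduction}

Many problems in analysis ask whether positivity that can be tested locally comes from a globally positive object. The Carath\'eodory-Toeplitz theorem and Krein's theorem \cite{Krein} say that it does for positive definite functions on an interval in $\bZ$ or $\mathbb R$. By duality, such statements concern sums of squares. There the model for a complete answer is Hilbert's list of the degrees and dimensions in which every non-negative form is a sum of squares \cite{Hilbert}, extended to projective varieties in \cite{BSV}.

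In this paper, we give the corresponding list for the extension problem on finite subsets of $\bZ^d$. A \emph{domain} in an abelian group $G$ is a finite set $S=-S$ containing $0$, and a \emph{clique} is a set $K\subseteq G$ with $K-K\subseteq S$. A function $\phi:S\to\bC$ is \emph{positive definite} if $[\phi(x-y)]_{x,y\in K}$ is positive semidefinite for every clique $K$. The domain has the \emph{extension property} if every such function extends to a positive definite function on $G$. The problem is to decide which domains have this property.

Calder\'on and Pepinsky \cite{CP} and Rudin \cite{Rudin} showed that large boxes in $\bZ^2$ do not. Gabardo \cite{Gabardo} studied the stronger property in which $S=K-K$ and positivity is assumed on the single clique $K$. He settled that question in $\bZ$, and Bakonyi and N{\ae}vdal settled it in $\bZ^2$ \cite{BN}. For general domains, Bakonyi and Timotin \cite{BT} proved that chordality of the Cayley graph is sufficient in amenable groups. Recently, Kakariadis, Leimbach, Todorov and van Suijlekom \cite{KLTS} characterized extension properties in terms of operator systems and their duals. To our knowledge, the domains with the scalar extension property had not been determined even in $\bZ^2$.

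We write $[a,b]$ for an interval of integers, and $\pm A$ for $A\cup(-A)$. Two domains are \emph{isomorphic} if an isomorphism between the groups they generate carries one onto the other. A domain is the \emph{direct sum} of domains $S^{(i)}$ if it is their union and the sum of the groups $\langle S^{(i)}\rangle$ is direct.

\begin{theoremx}\label{t:a}
A domain in $\bZ^d$ has the extension property if and only if it is a direct sum of domains isomorphic to the following:
\begin{enumerate}
\item a progression $[-n,n]\subseteq\bZ$;
\item a strip $T(n,m)=([-n,n]\times\{0\})\cup\pm([0,m]\times\{1\})$, where $n,m\geq1$ and $2n-2\leq m\leq 2n+1$;
\item the diamond $\D=\{(x,y)\in\bZ^2:|x|+|y|\leq2\}$;
\item the rhombic dodecahedron $\R=\pm\{0,1\}^3$.
\end{enumerate}
\end{theoremx}

The strips with $m=2n-1$ and $m=2n$ are the difference sets of the planar examples in \cite{Gabardo,BN}. The last two domains are sporadic, like the ternary quartics in Hilbert's list. For example, let $P$ have degree at most one in each of three variables, with $\re P\geq0$ on $\bT^3$. Then $\re P$ is a sum of terms $|a+bz_i+cz_iz_j+dz_1z_2z_3|^2$ with $i\neq j$, while the analogous statement in four variables is false. Theorem \ref{t:a} also shows that the list in \cite{BN} is complete in every dimension.

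\begin{theoremx}\label{t:b}
Let $K\subseteq\bZ^d$ be finite. Suppose that every $\phi:K-K\to\bC$ with $[\phi(x-y)]_{x,y\in K}\geq0$ has a positive definite extension to $\bZ^d$. Then $K$ lies in an affine plane.
\end{theoremx}

Both directions of Theorem \ref{t:a} are proved by restricting to zero sets of non-negative trigonometric polynomials, an idea that goes back to Hilbert. For necessity, we show that restriction forces the existence of large cliques, and that only the listed domains have room for them. For the sporadic domains, a generic boundary functional lives on a real curve of genus one. Extreme non-negative functions on such a curve fall into two families that differ by a point of order two, as in the work of Baldi and Blekherman \cite{BB}. Each of $\D$ and $\R$ has a clique for both families.

Section \ref{s:prelim} sets up the duality and the lemmas that produce cliques. Section \ref{s:suff} shows that the listed domains have the extension property, and Section \ref{s:nec} shows that there are no others.

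\section{Preliminaries}\label{s:prelim}

\subsection{Sums of squares and zero sets}
Let $G$ be a finitely generated abelian group. We write $z^s$ for the value of $z\in\widehat G$ at $s\in G$, and $\bC[A]$ for the span of the functions $z^a$ with $a\in A$. A function $\phi$ on a domain $S$ is identified with a linear functional on $\bC[S]$. A \emph{clique square} is a function $|q|^2$ with $q\in\bC[K]$ for some clique $K$.

Thus $\phi$ is positive definite exactly when it is non-negative on clique squares. By the Hahn-Banach and Bochner theorems, it extends exactly when it is non-negative on all non-negative $p\in\bC[S]$. There are finitely many cliques up to translation. By Carath\'eodory's theorem, the sums of clique squares therefore form a closed cone, and so do their restrictions to any closed subset of $\widehat G$. This gives the duality of \cite{CP,Rudin}: \emph{$S$ has the extension property if and only if every non-negative $p\in\bC[S]$ is a sum of clique squares.}

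A \emph{zero set of $S$} is the set of zeros of a non-negative element of $\bC[S]$. Finite intersections of zero sets are zero sets, and $\{z^s=1\}$ is one for each $s\in S$.

Let $\sim$ be the equivalence relation on $S\setminus\{0\}$ generated by $s\sim-s$, and by $s\sim t$ whenever $s-t\in S$. We call $S$ \emph{connected} if there is just one class.

\begin{lemma}\label{l:basic}
Let $S$ have the extension property.
\begin{enumerate}
\item For every subgroup $H$, so does $S\cap H$.
\item If $H$ is generated by elements of $S$, so does the image of $S$ in $G/H$.
\item If $f\in\bC[S]$ is non-negative on a zero set $Z$, then it agrees on $Z$ with a sum of clique squares.
\item $S$ is the direct sum of its classes, each with $0$ adjoined.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend a function on $S\cap H$ by zero to $S$. For (2), pull the function back to $S$ and extend it. The representing measure is carried by $\{z^s=1\}$ for each $s\in S\cap H$, and hence by $\widehat{G/H}$. For (3), let $p\geq0$ define $Z$. Given $\varepsilon>0$, we have $f+\varepsilon+Cp\geq0$ for large $C$, after replacing $f$ by its real part. Now restrict to $Z$ and let $\varepsilon\to0$.

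For (4), let $\widetilde G$ be the abelian group with generators $[s]$, $s\in S$, and relations $[s]+[t]=[s+t]$ whenever $s,t,s+t\in S$. A character $\chi$ of $\widetilde G$ defines a positive definite function on $S$. Its representing measure is carried by $\{z:z^s=\chi([s])\text{ for all }s\in S\}$. So every character of $\widetilde G$ factors through $\langle S\rangle$, and $\widetilde G=\langle S\rangle$. Each relation involves non-zero elements from one class only, which proves (4).
\end{proof}

\subsection{Producing cliques}
Let $\Lambda$ be a lattice. A finite set $Y\subseteq\widehat\Lambda$ is \emph{$k$-generic} if, for each $l\leq k$, any $l$ distinct characters are linearly independent on any $l$ points of $Y$. It is \emph{generic} if this holds for all $k$. Generic tuples form a dense $G_\delta$ set. We will use three kinds of zero sets of $S\cap\Lambda$ in $\widehat\Lambda$.

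\begin{enumerate}
\item[(Z1)] If $\Lambda$ is generated by elements of $S$, the trivial character is a zero set.
\item[(Z2)] If $[-n,n]u\subseteq S$ and $\Lambda=\bZ u$, any $k\leq n$ generic points form a zero set.
\item[(Z3)] If $\{0,u,\dots,nu,v\}$ is a clique, with $u,v$ independent and $\Lambda=\langle u,v\rangle$, there is an $(n+1)$-generic zero set with $2n$ points.
\end{enumerate}

To verify (Z3), take the zeros of $z^v-P(z^u)$, where $P$ has degree $n$ and is close to $1+\zeta^n$. There are $2n$ of them, they depend continuously on $P$, and their $z^u$-coordinates are distinct. By Lagrange interpolation, any $n+1$ of them serve as local coordinates for $P$. Now apply Baire's theorem.

A \emph{triangle} is a clique of three affinely independent points. By (Z3), a triangle yields a zero set consisting of two generic points.

\begin{lemma}\label{l:cover}
Let $S$ have the extension property and no non-zero torsion element. Let $\Lambda\leq G$ be a lattice of finite index, and let $Y\subseteq\widehat\Lambda$ be a non-empty $k$-generic zero set of $S\cap\Lambda$, with $k\geq2$. For each $s\in S\setminus\Lambda$, there is a clique $K\ni0$ whose image in $G/\Lambda$ is a subgroup $B$ containing $s+\Lambda$, and which has at least $\min(|Y|,k+1)$ points in each coset belonging to $B$.
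\end{lemma}

\begin{proof}
The preimage $Z\subseteq\widehat G$ of $Y$ is a finite zero set of $S$. The space $\bC[S]|_Z$ is spanned by the extreme rays of its cone of non-negative functions. Let $f$ span such a ray. By Lemma \ref{l:basic}(3), we have $f=|q|^2$ on $Z$, where $q\in\bC[K]$ and $K\ni0$ is a clique.

By extremality, every element of $\bC[S]|_Z$ that vanishes wherever $f$ does is a multiple of $f$. This applies to $qz^{-x}$ for every $x\in K$. Hence each $z^x$ with $x\in K$ is constant on the support of $f$. It follows that both $f$ and $q|_Z$ are multiples of the indicator function of $Z\cap z_0K^\perp$, for some $z_0\in Z$.

The finite group $\Lambda^\perp$ acts on $Z$, so functions on $Z$ split into components indexed by the cosets $c\in G/\Lambda$. The $c$-component of $q|_Z$ is the restriction of the part $q_c\in\bC[K\cap c]$ of $q$. Since $z^s|_Z$ lies in the span of the extreme rays, we can choose $f$ with a non-zero component at $s+\Lambda$.

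Then $K\neq\{0\}$. Each non-zero $x\in K$ has a non-zero multiple in $\Lambda$, which separates the points of $Y$. So the support of $f$ lies over a single $y\in Y$, and is a coset of $(\Lambda+\langle K\rangle)^\perp$. For each $c\in B:=(\Lambda+\langle K\rangle)/\Lambda$, the polynomial $q_c$ therefore vanishes over $Y\setminus\{y\}$ and not over $y$. By genericity, it has at least $\min(|Y|,k+1)$ terms.
\end{proof}

When $G=H\oplus\bZ$, we call the last coordinate the \emph{height}, and write $w$ for the corresponding variable on $\widehat G$. The \emph{layers} of $S$ are the sets $S_j=\{x\in H:(x,j)\in S\}$. If a clique has two points at one height and a point $j$ levels away, then $|S_j|\geq2$.

\begin{lemma}\label{l:layer}
Let $S\subseteq H\oplus\bZ$ have the extension property, with $|S_j|\leq1$ for $j\geq2$. Let $Y\subseteq\widehat H$ be a finite zero set of $S_0$ with $\bC[S_0]|_Y=\bC^Y$. Suppose that $b\in\bC[S_1]$ vanishes somewhere on $Y$, but not at $y\in Y$. Then there are cliques $J_0,J_1$ of $S_0$ with $J_1-J_0\subseteq S_1$, and polynomials $q_i\in\bC[J_i]$ that vanish at all zeros of $b$ in $Y$, but not at $y$.
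\end{lemma}

\begin{proof}
On the zero set $Y\times\bT$, the non-negative function $|b|+\re(bw)$ is a sum of clique squares. One of them, $|q|^2$ with $q=\sum q_lw^l$, is not identically zero on $\{y\}\times\bT$. It does have a zero there, so two coefficients $q_l,q_{l'}$ are non-zero at $y$. Both vanish at the zeros of $b$ in $Y$, so both have at least two terms. Hence $|l-l'|=1$, and we take $J_0,J_1$ to be their supports.
\end{proof}

\subsection{Lines and flats}
The first application is to rank one, where we allow torsion in the ambient group. For a single clique in $\bZ$, compare \cite{Gabardo}.

\begin{proposition}\label{p:rank1}
Let $G$ have rank one, and let $S\neq\{0\}$ have the extension property and no non-zero torsion element. Then $S=[-r,r]x$ for some $x\in G$ and $r\geq1$.
\end{proposition}

\begin{proof}
Fix a surjection $h:G\to\bZ$. It is injective on cliques. Choose $v\in S$ with $N=h(v)$ maximal. The domain $S\cap h^{-1}(N\bZ)$ has no three-point cliques, so $v$ is unique by Lemma \ref{l:basic}(4). Let $x\in S$ have the least positive value $a=h(x)$. We may assume that $a<N$.

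Lemma \ref{l:cover} and (Z1) give a clique mapping onto a subgroup $B\leq G/\bZ v$ that contains the image of $x$. By uniqueness of $v$, the map $h$ embeds $B$ in $\bZ/N\bZ$. Its image is $a'\bZ/N\bZ$, where $a'$ divides $a$ and $N$. So the clique has $r=N/a'\geq2$ points $x_i$ with $h(x_i-x_0)=ia'$ for $0\leq i<r$. Minimality gives $a'=a$. Since $h$ is injective on $B$, we get $x_i-x_0=ix$ and $v=rx$. Thus $S\cap\bZ x=[-r,r]x$.

If $S\not\subseteq\bZ x$, then Lemma \ref{l:cover} and (Z2) give a clique with $2r$ points. But the values of $h$ on a clique are $a$-separated and span at most $ra$. So $2r\leq r+1$, a contradiction.
\end{proof}

Now let $S$ have the extension property and generate the lattice $G$. A \emph{flat} is the intersection $H$ of $G$ with the rational span of a subset of $S$. We also use the words flat, line and plane for $S\cap H$. Every line is a progression $[-n,n]u$. We call $n$ its \emph{length}, and say that the line is \emph{long} if $n\geq2$.

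Suppose that $H$ has corank one. Proposition \ref{p:rank1} applies in $G/\langle S\cap H\rangle$, and shows that this group is infinite cyclic. So $S\cap H$ generates $H$. By descending induction, this holds for every flat. In particular, the generator $u$ of a line is primitive in $G$.

Moreover, if $G=H\oplus\bZ$ and $N$ is the largest height on $S$, then $S_j\neq\emptyset$ for all $|j|\leq N$. We also have that
\begin{equation}\label{e:full}
\text{some clique meets $N+1$ consecutive levels.}
\end{equation}
Indeed, on the zero set $H^\perp\cong\bT$, the function $|1-w|^{2N}$ is a sum of clique squares $|q|^2$. Each such $q$ restricts to a multiple of $w^l(1-w)^N$ for some $l$.

\section{Domains with the extension property}\label{s:suff}

Progressions have the extension property by the Fej\'er-Riesz theorem. The property passes to direct sums: normalize $\phi(0)=1$, extend on each summand, and multiply. It remains to treat the strips and the two sporadic domains.

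\begin{proposition}\label{p:strips}
The strips in Theorem \ref{t:a} have the extension property.
\end{proposition}

\begin{proof}
The case $m=2n$ is known \cite{Gabardo,BN}, and we recall the argument. After a shear, $S=[-n,n]\times[-1,1]$. The matrix Carath\'eodory-Toeplitz theorem gives a positive $M_2$-valued measure $(\mu_{ij})$ on $\bT$ with $\int z^x\,d\mu_{ij}=\phi(x,i-j)$ for $|x|\leq n$. Put $\mu=(\mu_{00}+\mu_{11})/2$, so that $d\mu_{10}=g\,d\mu$ with $|g|\leq1$. Write $g$ as the average of two unimodular Borel functions. The average of the two lifts of $\mu$ to their graphs represents $\phi$.

It now suffices to extend positive definite functions along each inclusion
\begin{align*}
T(n,2n-2)&\subset T(n,2n-1)\subset T(n,2n),\\
T(n,2n+1)&\subset T(n+1,2n+1).
\end{align*}
Each inclusion adds one pair $\pm s$. In each case, the maximal cliques containing $0$ and $s$ are $K$ and $s-K$, where $K=(J_0\times\{0\})\cup(J_1\times\{1\})$ is given by
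\[
\begin{array}{c|c|c}
s&J_0&J_1\\ \hline
(2n-1,1)&[0,n]&[n,2n-1]\\
(2n,1)&[0,n]&[n,2n]\\
(n+1,0)&[0,n+1]&[n+1,2n+1]
\end{array}
\]
The difference $s$ occurs exactly once in $K$. By the positive completion theorem for one missing entry \cite{GJSW}, we can choose $\phi(s)=\overline{\phi(-s)}$ so that the matrix on $K$ is positive semidefinite. The matrix on $s-K$ is its transpose.
\end{proof}

Let $E$ be a smooth projective real curve of genus one with a real point. For a divisor $D$, let $\L(D)$ be its complex Riemann-Roch space. Bars denote the real structure. The next lemma is a special case of the analysis in \cite{BB}, and we include a proof.

\begin{lemma}\label{l:genus}
Let $D_1\not\sim D_2$ be divisors of degree four with no real point in their supports. Suppose that $D_i\sim\overline{D_i}$, and that $L=D_i+\overline{D_i}$ is the same for $i=1,2$. Then every real $f\in\L(L)$ that is non-negative on $E(\mathbb R)$ is a sum of terms $q\bar q$ with $q\in\L(D_1)\cup\L(D_2)$.
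\end{lemma}

\begin{proof}
We may assume that $f$ spans an extreme ray. Let $2\Delta$ be its divisor of real zeros. For every real $g\in\L(L-2\Delta)$, we have $f\pm\varepsilon g\geq0$ for small $\varepsilon$. So this space is one-dimensional. Since $\deg(L-2\Delta)$ is even, Riemann-Roch gives $\dv f=2\Delta-L$. It suffices to show that $\Delta\sim D_i$ for some $i$, since then $f$ is a positive multiple of $q\bar q$, where $\dv q=\Delta-D_i$.

Choose a real Weierstrass model $y^2=\prod(x-e_j)$ with origin $O$. Each $D_i$ is equivalent to a divisor $\Delta_i=3O+P_i$ with $P_i$ real. This gives non-negative functions $f_i=q_i\bar q_i$ with divisors $2\Delta_i-L$.

Suppose that $\Delta\not\sim D_1$. Then $\Delta-\Delta_1\sim(e,0)-O$ for a real root $e$. So $f/f_1$ is a real constant times $(x-e)g^2$, with $g$ real, and $x-e$ does not change sign on $E(\mathbb R)$. This forces $e$ to be the least real root. The same reasoning applies to $f_2/f_1$, and so $\Delta\sim\Delta_2$.
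\end{proof}

\begin{proposition}\label{p:sporadic}
The domains $\D$ and $\R$ have the extension property.
\end{proposition}

\begin{proof}
We use one scheme for both. The positive definite functions on $S$ form a cone with non-empty interior in a real space of dimension $|S|$. Fix a non-zero direction $\psi$ in this space with $\psi(0)=0$. Every point of the cone lies on a maximal segment parallel to $\psi$, which is bounded. We will show that all endpoints of these segments extend, apart from a semialgebraic set of dimension at most $|S|-2$. Then a dense subset of the cone extends, and hence all of it does.

For a good endpoint $\phi\neq0$, we will find a curve in the complexification of $\widehat G$, whose completion $E$ is as in Lemma \ref{l:genus} and has its real points in $\widehat G$. It will satisfy $\bC[S]|_E\subseteq\L(L)$, and $\bC[K_i]|_E=\L(D_i)$ for two cliques $K_1,K_2$. Non-negative functions span $\L(L)$, so Lemma \ref{l:genus} shows that restriction to $E$ is onto. Its kernel thus has dimension $|S|-8$. By the same lemma, each non-negative $p\in\bC[S]$ is a sum of clique squares modulo this kernel. So $\phi$ extends, provided that it annihilates the kernel.

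\emph{The diamond.} Here $|S|=13$. Let $\psi$ vary only $\re\phi(2,0)$. A clique containing the difference $(2,0)$ lies in a translate of $K_1=\{0,\pm e_1,\pm e_2\}$. So at an endpoint, $\phi(|q|^2)=0$ for some non-zero $q\in\bC[K_1]$. We may take $q$ real. By Cauchy-Schwarz, $\phi$ annihilates the five-dimensional space $q\bC[K_1]$.

After a rotation of $\bT^2$, we have $q=\lambda\re z+\mu\re w-\nu$ with $\lambda,\mu\geq0$. We discard the endpoints for which $\lambda\mu\prod(\nu\pm\lambda\pm\mu)=0$. They form a set of dimension at most $3+8=11$.

Otherwise, $q=0$ defines a smooth curve $E$ of bidegree $(2,2)$ in $\bP^1\times\bP^1$, with real structure $(z,w)\mapsto(1/\bar z,1/\bar w)$. It has a real point, because $\phi(q)=0$ gives $|\nu|\leq\lambda+\mu$. Its points outside $(\bC^*)^2$ are the four corners $P_{\pm\pm}$, where $z^xw^y$ has pole order $\pm x\pm y$. Conjugation reverses both signs. Put $K_2=\{0,1\}^2$, and
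\[
D_1=P_{++}+P_{+-}+P_{-+}+P_{--},\qquad D_2=2P_{++}+P_{+-}+P_{-+}.
\]
Then $L=2D_1$, $\overline{D_2}-D_2=\dv(zw)$, and $D_2-D_1=P_{++}-P_{--}\not\sim0$. Each $\bC[K_i]|_E$ is a four-dimensional subspace of $\L(D_i)$, so equals it. The kernel of restriction is $q\bC[K_1]$ by dimension, as required.

\emph{The rhombic dodecahedron.} Here $|S|=15$, and $\psi$ is arbitrary. Up to translation, the maximal cliques are the six maximal chains in $\{0,1\}^3$. They are permuted by automorphisms of $\R$, so it suffices to consider endpoints that are singular on one of them. Use its four vertices as barycentric coordinates. Then
\[
G=\{s\in\bZ^4:\textstyle\sum s_i=0\},\qquad \R=\{e_i-e_j\}\cup\{\pm r\},\qquad r=e_1+e_2-e_3-e_4.
\]
There is a non-zero $q=\sum\ell_iz_i$ such that $\phi$ annihilates $q\bar y+\bar qy$ for all $y=\sum y_iz_i$.

If at least three $\ell_i$ are non-zero, comparison of coefficients shows that $q\bar y+\bar qy=0$ only for $y\in i\mathbb Rq$. So we have seven independent conditions on $\phi$. If at most two are non-zero, we have at least four conditions, and $[q]$ varies in a set of dimension two. Those endpoints form a set of dimension at most $13$, and we discard them.

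After a rotation, all $\ell_i>0$. Let $E\subseteq\bP^3$ be the plane cubic
\[
\sum_i\ell_iz_i=0,\qquad\sum_i\ell_i\prod_{j\neq i}z_j=0.
\]
In the coordinates $z_i/\ell_i$, this is the section of Cayley's four-nodal cubic surface by the plane with coefficients $\ell_i^2$. By Bertini's theorem, it is smooth unless $[q]$ lies in a semialgebraic set of dimension at most five. We discard the corresponding endpoints, again a set of dimension at most $5+8=13$.

The real structure is $z_i\mapsto1/\bar z_i$. The equations $\phi(q\bar z_i)=0$ give $\ell_i\leq\sum_{j\neq i}\ell_j$. So there is a closed quadrilateral with sides $\ell_i$, which is a real point of $E$.

The points of $E$ outside the torus are the six points $P_{ij}$ with $z_i=z_j=0$. The order of $z^s$ at $P_{ij}$ is $s_i+s_j$, and conjugation exchanges complementary pairs of indices. Put
\begin{align*}
K_1&=\{0,\,e_1-e_3,\,e_1-e_4,\,r\},& D_1&=2P_{34}+P_{23}+P_{24},\\
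K_2&=\{0,\,e_1-e_3,\,e_2-e_3,\,r\},& D_2&=2P_{34}+P_{23}+P_{13}.
\end{align*}
The pole orders show that $\bC[K_i]|_E=\L(D_i)$. They also show that $\bC[\R]|_E\subseteq\L(L)$, where $L=D_i+\overline{D_i}=P_{12}+P_{34}+\sum_{i<j}P_{ij}$. Finally,
\[
\overline{D_1}-D_1=\dv(z^rz_1/z_2),\qquad \overline{D_2}-D_2=\dv(z^rz_4/z_3),
\]
and $D_1-D_2=P_{24}-P_{13}\not\sim0$. The kernel of restriction has dimension seven. So it is spanned by the functions $q\bar y+\bar qy$, which $\phi$ annihilates.
\end{proof}

\section{The classification}\label{s:nec}

Throughout this section, $S$ has the extension property and generates the lattice $G$. We proceed by rank.

\subsection{Rank two}
Choose a line of $S$, of length $n$, and coordinates in which its generator is $u=(1,0)$. Let $N$ be the largest height on $S$. A clique has at most $n+1$ points on each level. Note that
\begin{equation}\label{e:size}
|S_1|\geq2\ \text{ and }\ |S_j|\leq1\text{ for }j\geq2\quad\Longrightarrow\quad|S_1|\geq2n-1.
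\end{equation}
To see this for $n\geq2$, apply Lemma \ref{l:layer} to $k=\min(n,|S_1|)$ generic points, with $b$ vanishing at all but one. Then $|J_i|\geq k$, so $|S_1|\geq2k-1>k$, and therefore $k=n$.

\begin{lemma}\label{l:three}
If $N=1$ and $|S_1|\geq2$, then $S$ is, up to a shear, a strip $T(n,m)$ with $2n-2\leq m\leq2n+1$.
\end{lemma}

\begin{proof}
We may assume that $\{0,m\}\subseteq S_1\subseteq[0,m]$. By \eqref{e:size}, we have $m\geq2n-2$. If $m\leq n$, then \eqref{e:size} also forces $S_1=[0,m]$.

Let $m>n$, and apply \eqref{e:full} to the line through $(0,1)$. We get a clique with rows $J_0,J_1$ such that $J_0\cup J_1=[0,m]$ and $J_1-J_0\subseteq S_1$. So $J_0=[0,a]$ and $J_1\supseteq[a+1,m]$ for some $a\leq n$. This gives $S_1=[0,m]$ and $m+1\leq2n+2$.
\end{proof}

\begin{lemma}\label{l:long}
Let $n\geq2$ and $N\geq2$. Then $S$ has a unique element $v$ of height $N$, and every element of $S$ outside $\bQ u\cup\bQ v$ has height $\pm N/2$.
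\end{lemma}

\begin{proof}
Write $H_j$ for the subgroup of heights divisible by $j$.

\emph{Step 1.} Suppose that $j\geq2$, $j>N/2$ and $|S_j|\geq2$. By Lemma \ref{l:three}, $S\cap H_j$ is a strip $T(n,m)$ with $m\geq n$, so (Z3) applies to $H_j$. Apply Lemma \ref{l:cover} to an element of height one. We get a clique with at least $n+2$ points in each class of heights modulo $j$. It meets at least $2j$ levels, so $N=2j-1$. In particular $j\neq N$, and $v$ is unique.

\emph{Step 2.} Let $s\in S$ lie outside $\bQ u\cup\bQ v$. Repeat the proof of Lemma \ref{l:cover} with $\Lambda=\langle u,v\rangle$, taking for $Y$ two points with $z^v=1$ and generic values of $z^u$.

The extreme functions with $K\subseteq\bQ v$ contribute at $s+\Lambda$ only multiples of a single function $z^x|_Z$ with $x\in\bQ v$, and $z^s|_Z$ is not such a multiple. All other extreme functions are supported over one point of $Y$. So we obtain a subgroup $B=a\bZ/N\bZ$ of $G/\Lambda=\bZ/N\bZ$, where $a<N$ divides $N$ and the height of $s$. We also obtain a clique that has two points, distinct modulo $v$, in each class of $B$.

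By uniqueness of $v$, each such pair lies on one level, and no two of these $N/a$ levels are $N$ apart. So they are consecutive multiples of $a$. Hence $|S_a|\geq2$ and $|S_{N-a}|\geq2$. After passing to $S\cap H_a$, it remains to prove that $|S_1|\geq2$ implies $N=2$.

Suppose that $|S_1|\geq2$ and $N\geq3$. Choosing $s$ of height one gives $|S_{N-1}|\geq2$. Step 1 with $j=N-1$ now shows that $N=3$, that $S_2$ is an interval, and that some clique has $1,n+1,n+1,1$ points on its four levels.

\emph{Step 3.} We exclude this configuration. Shear so that the two middle rows of this clique are the same interval. Then $S\supseteq[-n,n]\times[-1,1]$. After a reflection, $v=(e,3)$ with $e\geq0$. The clique shows that $S_2$ contains two intervals of $n+1$ integers whose midpoints add up to $e$.

Every clique has at most $\max(3n+3,2n+4)=3n+3$ points. The map $(x,y)\mapsto x+ny$ identifies $G/\langle v,(n,-1)\rangle$ with $\bZ/(3n+e)\bZ$. By Lemma \ref{l:cover}, some clique $K'$ is a set of representatives for this quotient. So $e\leq3$.

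We will use the following consequence of Steps 1 and 2. Suppose that the line through $(t,1)$ is long, where $t\in\{0,1\}$. Its height function is $x-ty$, and its first two layers each have at least two points. So this line is in the same configuration as the horizontal one. In particular,
\begin{equation}\label{e:top}
\text{$x-ty$ has maximum $3$ on $S$, attained at exactly one point.}
\end{equation}

If $n\geq3$, then $0\in S_2$, and the points $(3,0),(3,1)$ contradict \eqref{e:top}. So the configuration only occurs for lines of length two. This excludes $e=0$ and $e=3$, where the line through $v$ has length three. If $e=1$, then $S_2\supseteq[-1,2]$, and the points $(2,-1),(1,-2)$ contradict \eqref{e:top} for $t=1$.

Finally, let $e=2$. Then $S_2\supseteq[0,2]$, so \eqref{e:top} holds for $t=0,1$. Neither $v$ nor $(2,-1)$ is a difference in $K'$. Hence, up to translation, $K'$ lies in the grid $\{(i+j,j):0\leq i,j\leq2\}$. The class of such a point is $i+3j$ modulo $8$. So $K'$ is the grid with one of $(0,0),(4,2)$ removed. Then $(3,1),(3,2)\in K'-K'$, contradicting \eqref{e:top} for $t=0$.
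\end{proof}

\begin{lemma}\label{l:diamond}
If $n\geq2$, $N=2$ and $|S_1|\geq2$, then $n=2$ and $S\cong\D$.
\end{lemma}

\begin{proof}
Apply a real shear so that $v=(0,2)$. Then $S_1$ lies in $\bZ$ or in $\bZ+\frac12$, and $|S_1|\geq2n-1$ by \eqref{e:size}.

In the first case, the vertical line is long, and we apply Lemma \ref{l:long} to it. The points $(1,0)$ and $(2,0)$ have different heights $x$, so the top element is $(n,0)$. Hence $S_1\subseteq\{0,\pm n/2\}$. This forces $n=2$ and $S=\D$.

In the second case, $v$ is primitive, with height function $2x$. By \eqref{e:full}, some clique takes $2n+1$ consecutive values of $2x$. A clique with three rows has at most $n+3$ points and $n+2$ values of $x$. So ours has two rows, and $\pm(n-\frac12)\in S_1$.

Whenever $\pm x\in S_1$ with $x\geq\frac32$, the set $\{0,(x,1),v\}$ is a triangle. The quotient by its lattice is cyclic of order $2x$, generated by $u$. Lemma \ref{l:cover} then gives a clique with $4x$ points, so $4x\leq2n+2$. Taking $x=n-\frac12$, we find that $n=2$ and that some clique has two rows of three points. Hence $|S_1|\geq5$.

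After a reflection, $S_1\subseteq[-\mu,\mu]$ as a real interval, where $\frac52\leq\mu\in S_1$. By the preceding bound, $-\mu\notin S_1$. The line through $(\mu,1)$ has height function $\mu y-x$, whose maximum $2\mu\geq5$ is attained only at $v$. By \eqref{e:full}, some clique with at least six points contains the difference $v$. But it has three rows, and so at most five points.
\end{proof}

\begin{proposition}\label{p:rank2}
If $S$ is connected of rank two, it is isomorphic to $\D$ or to a strip from Theorem \ref{t:a}.
\end{proposition}

\begin{proof}
Since $S$ has a triangle, Lemma \ref{l:three} finishes the proof as soon as $S$ lies in three consecutive rows.

Suppose that $S$ has a long line with $N\geq2$. By Lemma \ref{l:long}, we have $N=2a$ and $|S_a|\geq2$. By Lemma \ref{l:diamond}, $S\cap H_a$ is a diamond, and all other elements of $S$ lie on $\bQ v$. If $a>1$, then $S_1\neq\emptyset$ shows that the line through $v$ has length $2a\geq4$. Its largest height is two, and its first layer has three points. This contradicts Lemma \ref{l:diamond}. So $S\cong\D$.

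Now suppose that there is no long line, so that all non-zero elements of $S$ are primitive. Then cliques embed in $G/2G$ and have at most four points. Choose $s,t\in S$ with $D=|\det(s,t)|$ maximal. If $D=1$, then $S\subseteq[-1,1]^2$ in the basis $s,t$.

Let $D\geq2$. The group $G/\langle s,t\rangle$ is generated by an element of $S$ of height one over the line through $s$. So $D\leq4$ by Lemma \ref{l:cover}. The only units modulo $D$ are then $\pm1$, so we may arrange that $s=(0,1)$ and $t=(D,1)$. Every $(x,y)\in S$ satisfies $|x|\leq D$ and $|x-Dy|\leq D$. Hence $|y|\leq1$, unless $(x,y)=\pm(s+t)$. If $s+t\in S$, then Lemma \ref{l:cover} for the triangle $\{0,s,s+t\}$ gives $2D\leq4$. But then $s+t=(2,2)$ is not primitive.
\end{proof}

\subsection{Rank three}
We need one explicit obstruction. Let $\Lambda$ be the lattice of vectors in $\bZ^3$ with even coordinate sum. For $J\subseteq\{1,2,3\}$, put
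\[
A_J=\{0\}\cup\{\pm e_i\pm e_j:i\neq j\}\cup\{\pm2e_j:j\in J\}.
\]
The set $A_\emptyset$ is the difference set of a tetrahedron, and we call its non-zero elements \emph{roots}. When $|J|=1$, we have $A_J\cong\R$, by the description of $\R$ in Proposition \ref{p:sporadic}. The case $J=\emptyset$ below amounts to the known existence of extreme $4\times4$ correlation matrices of rank two \cite{CV}.

\begin{lemma}\label{l:parity}
If $|J|\neq1$, then $A_J$ does not have the extension property.
\end{lemma}

\begin{proof}
We have $\widehat\Lambda=\bT^3/\{\pm1\}$. The polynomial $1+z_1z_2+z_1z_3+z_2z_3$ vanishes exactly when its terms cancel in pairs. So its zero set $Z$ is the union of the circles
\[
\gamma_1(w)=(w,1,-1),\qquad\gamma_2(w)=(-1,w,1),\qquad\gamma_3(w)=(1,-1,w).
\]
Here $\gamma_j(1)=\gamma_{j+1}(-1)$, with indices modulo three. Define $f\in\bC[A_J]$ by
\[
f=1+\sum_{j\notin J}\im z_j\re z_{j+1}+4\sum_{j\in J}\big(\im z_j\re z_{j+1}+(\im z_j)^2\big).
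\]
Then $f\circ\gamma_j=|k_j|^2$, where $k_j(w)=(w+i)/(1+i)$ for $j\notin J$, and $k_j(w)=1+2\im w$ for $j\in J$.

If $A_J$ has the extension property, then $f|_Z$ is a sum of clique squares. Let $|q|^2$ be one that is not identically zero on $Z$, with $q\in\bC[K]$. The width of $K$ in the $j$th coordinate is at most the number of zeros of $k_j$ on $\bT$. So $q\circ\gamma_j=\lambda_jw^{l_j}k_j$. Comparing values where the circles meet gives $\lambda_j=\lambda_{j+1}(-1)^{l_{j+1}}k_{j+1}(-1)$. Hence all $\lambda_j\neq0$, and
\[
(-1)^{l_1+l_2+l_3}\,i^{\,3-|J|}=1.
\]
This is impossible if $|J|$ is even.

If $|J|=3$, the extreme $j$th coordinates on $K$ are $l_j\pm1$. So $K$ contains a pair $c\pm e_1$, and is then contained in $\{c\pm e_j:1\leq j\leq3\}$. Thus $c=(l_1,l_2,l_3)$. Since $c+e_1\in\Lambda$, the sum $l_1+l_2+l_3$ is odd, a contradiction.
\end{proof}

We call $T(1,1)$ the \emph{hexagon}, and put $Q=[-1,1]^2\cong T(1,2)$.

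\begin{proposition}\label{p:rank3}
If $S$ is connected of rank three, then $S\cong\R$.
\end{proposition}

\begin{proof}
We argue by induction on $|S|$. Every line of $S$ lies in a connected plane. Our first aim is to show that all connected planes are hexagons.

Let $F=S_0\subseteq\bZ^2$ be a connected plane, with $G=\bZ^2\oplus\bZ$. Since $S$ is connected, some layer $S_j$ with $j\geq1$ has at least two points. For $a\in S_1$, pass to the quotient by $(a,1)$. This shows that
\begin{equation}\label{e:contract}
F\cup(S_1-a)\ \text{ lies in a strip or a diamond that generates }\bZ^2.
\end{equation}

\emph{Case 1: $F=T(n,m)$ with $m\geq3$.} A layer with two points still has two points modulo one of $(0,1,0)$ and $(m,1,0)$. By symmetry, assume it is the first. In that quotient, $F$ becomes a line of length $m\geq3$, so the quotient is a strip along this line. Hence $S_j=\emptyset$ for $j\geq2$, and the first coordinates of $S_1$ include $2m-1$ consecutive integers.

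The only non-zero integer functionals bounded by one on $F$ are $\pm y$. Also, $F$ has a pair with determinant three, while $\D$ has none. So \eqref{e:contract} shows that $S_1$ lies in two rows. Consequently, in Lemma \ref{l:layer}, one of $J_0,J_1$ lies in a single row and has at most $n+1$ points.

If $n=1$, then $m=3$, and we take $Y=\{z_1^3=z_2=1\}$. If $n\geq2$, we take the preimage $Y$ of two generic points for the triangle $\{0,(n,0),(n,1)\}$, so that $|Y|=2n\leq2m-1$. In both cases, $\bC[F]$ and $\bC[S_1]$ restrict onto $\bC^Y$. A polynomial that is non-zero at just one point of $Y$ has at least $|Y|$ terms, as one sees by splitting it into cosets. So Lemma \ref{l:layer} gives $|J_i|\geq|Y|>n+1$ for both $i$, a contradiction.

The remaining planes other than the hexagon satisfy $Q\subseteq F\subseteq\D$ in suitable coordinates. For these, \eqref{e:contract} places $S_1-a$ in $\{|x|\leq1\}$, in $\{|y|\leq1\}$, or in $\D$. In particular,
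\begin{equation}\label{e:diag}
(k,\pm k)\notin S_1-S_1\qquad\text{for }|k|\geq2.
\end{equation}
Put $s_\pm=(1,\pm1,0)$. Modulo either vector, $F$ becomes a line of length two. By Proposition \ref{p:rank2}, each layer above the first has at most one point in both quotients. So $|S_j|\leq1$ for $j\geq2$, and $|S_1|\geq2$. Moreover, the values of each of $x\pm y$ on $S_1$ form either a single integer or an interval of at least three integers. Call $x+y$ modulo two the \emph{parity} of $(x,y)$. It follows that $S_1$ contains both parities, one of them at least twice.

\emph{Case 2: $Q\subsetneq F\subseteq\D$.} We may assume that $(2,0)\in F$. The triangle $\{0,(2,0),(1,1)\}$ gives a zero set $Y=\{\pm y_1,\pm y_2\}\subseteq\bT^2$ lying over two generic points. We have $\bC[F]|_Y=\bC^Y$.

Choose $b\in\bC[S_1]$ whose part of one parity is a monomial, and whose other part agrees with that monomial at $y_1$ and $y_2$. Then $b(-y_1)=b(-y_2)=0\neq b(y_1)$. In Lemma \ref{l:layer}, the even and odd parts of each $q_i$ agree at $y_1$ and $y_2$, and are non-zero. By genericity, they are not both monomials. Hence $S_1\supseteq J_1-J_0$ contains each parity at least twice.

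We can therefore apply Lemma \ref{l:layer} again, with $b$ non-zero at only one point of $Y$. Now each $J_i$ contains each parity twice. Points of opposite parity in a clique of $\D$ differ by a unit vector, so each $J_i$ contains a unit square. Then $S_1$ contains a translate of $Q$, contradicting \eqref{e:diag}.

By Cases 1 and 2, no connected plane of $S$ has a long line. So all non-zero elements of $S$ are primitive.

\emph{Case 3: $F=Q$.} Let $p,p'\in S_1$ have the same parity, and suppose that $(p-p',0)$ is parallel to neither $s_+$ nor $s_-$. Then $s_+,s_-,(p,1),(p',1)$ form a minimal dependent set, which generates a subgroup $\Lambda$ of index two. A minimal dependent set lies in one direct summand. So $S\cap\Lambda$ is connected, and is isomorphic to $\R$ by induction. Since $\R$ meets every non-zero class modulo two, some non-zero element of $S$ is congruent to $s_++s_-=(2,0,0)$ modulo $2\Lambda$. This element is not primitive in $G$, a contradiction.

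Together with \eqref{e:diag}, this shows that each parity class of $S_1$ is a point or a diagonal of a unit square. Both $x+y$ and $x-y$ take three consecutive values on $S_1$. So $S_1=\{0,1\}^2$ after a shear. Both quotients by $s_\pm$ are strips or diamonds, so the only possible element above height one is $(1,1,2)$. The map $(x,y,h)\mapsto(x+y-h,\,x-y,\,h)$ now identifies $S$ with $A_{\{1,2\}}$ or $A_{\{1,2,3\}}$. This contradicts Lemma \ref{l:parity}.

\emph{Conclusion.} Every connected plane is thus a hexagon, and any two independent elements of $S$ form a basis of the flat they span. They are therefore distinct modulo $2G$. So $S\setminus\{0\}$ consists of at most seven pairs $\pm s$.

Fix a hexagon $S_0$, and let $j$ be maximal with $|S_j|\geq2$. In the subgroup of heights divisible by $j$, apply Lemma \ref{l:layer} with two generic points. We get a clique with four points. It is not planar, because no plane of $S$ has a clique of that size. So $S$ contains a copy of $A_\emptyset$, which generates a sublattice $\Lambda$ and accounts for six pairs.

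By Lemmas \ref{l:basic}(1) and \ref{l:parity}, there is a seventh pair $\pm s$ in $\Lambda$. By connectedness, $s$ is a sum of two non-parallel roots. These roots are orthogonal, since otherwise $s$ would be a root or congruent to a root modulo $2\Lambda$. Hence $S\cong A_J$ with $|J|=1$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t:a}]
Sufficiency was shown in Section \ref{s:suff}. By Lemma \ref{l:basic} and Propositions \ref{p:rank1}, \ref{p:rank2} and \ref{p:rank3}, it remains to exclude a connected $S$ of rank at least four.

A proper connected flat $H$ of $S$ lies in a connected flat of rank one more. Indeed, there are $0\neq s\in S\cap H$ and $t\in S\setminus H$ with $t-s\in S$, and we adjoin $t$. So we may assume that $S\subseteq\bZ^3\oplus\bZ$, with $S_0=\R$ and $|S_j|\geq2$ for some $j\geq1$.

This layer still has two points modulo one of $(1,1,0),(1,0,1)\in\R$. In that quotient, $\R$ becomes a plane isomorphic to $Q$. The quotient is connected, since otherwise it would be the direct sum of this plane and a line, and its other layers would have at most one point. By Proposition \ref{p:rank3}, it is isomorphic to $\R$. But $\R$ has no plane isomorphic to $Q$.
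\end{proof}

\begin{proof}[Proof of Theorem \ref{t:b}]
We may assume that $|K|\geq2$. The domain $K-K$ has the extension property, and it is connected because $K$ is a clique. If its rank exceeded two, it would be isomorphic to $\R$ by Theorem \ref{t:a}. But $|\R|=15$, while a clique of $\R$ has at most four points and so at most $13$ differences.
\end{proof}

\end{document}
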